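\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cum}{\operatorname{cum}}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dk}{d_{\mathrm{K}}}
\newcommand{\dw}{d_{\mathrm{W}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bN}{\mathbf{N}}
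\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bmu}{\boldsymbol{\mu}}

\title[Sharp approximation of subgraph counts]{Sharp approximation of subgraph counts in the uniform attachment model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the number of copies of a fixed connected graph in the uniform attachment graph on $n$ vertices. For every tree with at least two edges, we show that the variance is asymptotically a positive multiple of $n$. The Kolmogorov and Wasserstein distances to the normal law then have exact order $n^{-1/2}$; for unicyclic graphs, their exact order is $\log^{-1/2}n$. For joint cycle counts, we show that $\log n$ times the total variation error of Poisson approximation converges, and we identify the limit. The count of any multicyclic graph converges almost surely after rescaling. These results sharpen the approximation theorems of Bj\"orklund, Holmgren, Janson and Lo, and prove both of their conjectures.
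\end{abstract}

\maketitle

\section{Introduction}

The uniform attachment graph $G^m_n$, or uniform random recursive dag, is the multigraph on $[n]:=\{1,\dots,n\}$ in which each vertex $j\ge2$ sends $m$ edges, labelled $1,\dots,m$, to vertices drawn independently and uniformly from $[j-1]$. Parallel edges are kept. These graphs increase with $n$, and we write $G^m_\infty$ for their union.

The case $m=1$ is the random recursive tree \cite{NR}; see \cite{HJ} for limit laws for its fringe subtrees. The case $m\ge2$ goes back to Devroye and Lu \cite{DL}. Its subgraph counts were studied by Bj\"orklund, Holmgren, Janson and Lo \cite{BHJL}, whose results are, to our knowledge, the best available. For cycles, they obtained Poisson approximation with error $O(1/\log n)$ for one length and $O(\log\log n/\log n)$ for several lengths. For unicyclic graphs, they obtained normal approximation with Wasserstein error $O(\log^{-1/2}n)$, and hence Kolmogorov error $O(\log^{-1/4}n)$. Their normal approximation for trees assumes that the variance has order $n$, which they conjectured in general and proved for stars. They also conjectured an almost sure limit for multicyclic graphs, and proved it when at most one vertex lies outside the $2$-core. For preferential attachment, orders of expected subgraph counts are found in \cite{GS}, and distributional approximations for triangles in the recent paper \cite{DT}.

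In this article we prove both conjectures and improve each of the approximation theorems. For trees and unicyclic graphs we give non-uniform Berry--Esseen bounds, matching lower bounds and a joint limit theorem. For cycles we remove the factor $\log\log n$ and find the coefficient of $1/\log n$ in the error. We also compute the leading coefficients of the means and variances, as asked for in \cite{BHJL}.

For normal approximation, we replace the size-bias coupling of \cite{BHJL} by the exchangeable pair argument of Shao and Zhang \cite{SZ19}, in the form given by Zhang \cite{Zhang}. For cycles, we reveal one vertex at a time, as in Serfling's method \cite{Serfling}, and then use a difference-operator expansion of the kind known for independent summands \cite{DP,Roos}. The two steps are linked by the fact that the rate at which cycles are created is a multiple of a path count, and is therefore concentrated.

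The main difficulty for trees is that the positive and negative covariances both contribute order $n$, so they could cancel. The argument for stars in \cite{BHJL} uses the first-order terms of the Hoeffding decomposition \cite{Hoeffding,ES}. We use the terms of \emph{highest} order. When all edges of a tree point towards a root of degree at least two, no cancellation occurs in these terms. Orthogonal decompositions are a familiar tool for subgraph counts in other models; see for example \cite{JN,DT}.

\section{Notation}

A graph is an undirected multigraph without loops, and two parallel edges form a $2$-cycle. As in \cite{BHJL}, we view $G^m_n$ as a subgraph of the multigraph $K^m_n$ on $[n]$, which has $m$ labelled edges between every two vertices.

A \emph{slot} is a pair $s=(j,a)$ with $2\le j\le n$ and $a\in[m]$. Let $\xi_s\in[j-1]$ be the vertex chosen by the $a$th edge of $j$. If $e$ is the edge of $K^m_n$ with label $a$ and endpoints $i<j$, put
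\[
s(e):=(j,a),\qquad I_e:=\one\{\xi_{s(e)}=i\},\qquad \pi_e:=\E I_e=\frac1{j-1}.
\]
For a subgraph $\alpha$ of $K^m_n$, let $\one_\alpha:=\prod_{e\in\alpha}I_e$ and $\pi_\alpha:=\prod_{e\in\alpha}\pi_e$. We call $\alpha$ \emph{potential} if its edges have distinct slots. In that case $\E\one_\alpha=\pi_\alpha$, and otherwise $\one_\alpha=0$.

Let $W_n(H)$ be the number of copies of $H$ in $G^m_n$, for $n\le\infty$. When $H$ is understood, we write
\[
W_n:=W_n(H),\qquad \mu_n:=\E W_n,\qquad \sigma_n^2:=\Var W_n,\qquad Y_n:=(W_n-\mu_n)/\sigma_n .
\]
An \emph{embedding} is an incidence-preserving map that is injective on both vertices and edges. Let $\aut(H)$ be the number of embeddings of $H$ into itself; this is $2\ell$ for an $\ell$-cycle, also when $\ell=2$. Then $X_n(H):=\aut(H)W_n(H)$ is the number of embeddings of $H$ into $G^m_n$.

A connected graph is a \emph{tree}, \emph{unicyclic} or \emph{multicyclic} according as its number of edges minus its number of vertices is $-1$, $0$ or positive. A disconnected graph is called multicyclic if all its components are. If $H$ is unicyclic or multicyclic, its \emph{core} $H'$ is its largest subgraph of minimum degree at least $2$. The other vertices are called \emph{outer}, and $t(H)$ is their number. Each outer vertex $v$ has a \emph{parent}, namely its neighbour on the path to the core. Let $h_v$ be the number of descendants of $v$, including $v$, and define
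\begin{equation}\label{kappa}
\gamma(H):=\prod_{v\text{ outer}}\frac{m}{h_v},\qquad
\kappa(H):=\frac{\aut(H')}{\aut(H)}\,\gamma(H).
\end{equation}

\subsection{Probability distances}
For laws on $\Z^r$, the total variation distance $\dtv$ is half the $\ell^1$ distance between the mass functions. For laws on $\mathbb R$ with distribution functions $F_1$ and $F_2$, the Kolmogorov distance is $\dk=\sup|F_1-F_2|$ and the Wasserstein distance is $\dw=\int|F_1-F_2|$.

\subsection{Further notation}
We write $\Phi$ for the distribution function of $\cN(0,1)$, $\Po(\bq)$ for the product of Poisson laws with mean vector $\bq$, and $|\mathbf x|:=\sum_i|x_i|$. Joint cumulants are denoted by $\cum$, and $(m)_b:=m(m-1)\cdots(m-b+1)$. Throughout, $n$ is large and, in the proofs, $L:=\log n$. The positive constants $c$ and $C$, and those implicit in $O$ and $\Theta$, may depend on $m$ and on the fixed graphs. Statement numbers from \cite{BHJL} refer to its arXiv version of November 2023.

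\section{Main results}

We begin with cycles. For $\ell\ge2$, let
\begin{equation}\label{lambda}
\lambda_\ell:=\frac12\sum_{k=1}^{\lfloor \ell/2\rfloor}
\frac{(\ell-2)!}{k!\,(k-1)!\,(\ell-2k)!}\,\bigl(m(m-1)\bigr)^k(2m)^{\ell-2k}.
\end{equation}
Thus $\lambda_2=\binom m2$ and $\lambda_3=m^2(m-1)$. The first theorem improves \cite[Theorems 3.1 and 3.3]{BHJL}.

\begin{theorem}\label{Tcycle}
Fix $m\ge2$, $r\ge1$ and distinct integers $\ell(1),\dots,\ell(r)\ge2$. Let $W_n^{(i)}$ be the number of $\ell(i)$-cycles in $G^m_n$, let $\bW_n:=(W_n^{(i)})_{i=1}^r$ and let $\bmu_n:=\E\bW_n$. Then $\mu_{n,i}=\lambda_{\ell(i)}\log n+O(1)$, and
\[
\theta_{ik}(n):=\Cov\bigl(W_n^{(i)},W_n^{(k)}\bigr)-\one\{i=k\}\mu_{n,i}
\]
has a finite limit $\theta_{ik}$. If $Z_1,\dots,Z_r$ are independent standard normal variables, then
\begin{equation}\label{tvlimit}
\lim_{n\to\infty}\log n\cdot\dtv\bigl(\law(\bW_n),\Po(\bmu_n)\bigr)
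=\frac14\,\E\biggl|\sum_{i,k=1}^r\frac{\theta_{ik}\bigl(Z_iZ_k-\one\{i=k\}\bigr)}{\sqrt{\lambda_{\ell(i)}\lambda_{\ell(k)}}}\biggr|.
\end{equation}
This limit is positive if some $\ell(i)$ equals $2$ or $3$. Furthermore, uniformly in $1\le K\le n$,
\begin{equation}\label{restart}
\dtv\bigl(\law(\bW_n),\law(\bW_K)*\Po(\bmu_n-\bmu_K)\bigr)\le CK^{-1/2}.
\end{equation}
\end{theorem}

\begin{remark}\label{Rzero}
For $r=1$, the limit in \eqref{tvlimit} is $|\theta_{11}|/(\lambda_{\ell(1)}\sqrt{2\pi e})$. In general it vanishes only if all $\theta_{ik}$ do. We have not excluded this when all lengths are at least $4$; the error would then be $o(1/\log n)$.
\end{remark}

The next theorem improves \cite[Theorem 3.5]{BHJL}.

\begin{theorem}\label{Tuni}
Fix $m\ge2$ and a unicyclic graph $H$ whose cycle has length $\ell$. With $t:=t(H)$ and $\kappa:=\kappa(H)$,
\begin{equation}\label{unimom}
\mu_n=\frac{\kappa\lambda_\ell}{t+1}\log^{t+1}n+O(\log^tn),\qquad
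\sigma_n^2=\frac{\kappa^2\lambda_\ell}{2t+1}\log^{2t+1}n+O(\log^{2t}n).
\end{equation}
For every $p>0$ there is a constant $C_p$ such that
\begin{equation}\label{uniBE}
|\P(Y_n\le z)-\Phi(z)|\le C_p(1+|z|)^{-p}\log^{-1/2}n,\qquad z\in\mathbb R.
\end{equation}
Both $\dk(\law(Y_n),\cN(0,1))$ and $\dw(\law(Y_n),\cN(0,1))$ are $\Theta(\log^{-1/2}n)$.
\end{theorem}

\begin{example}
A triangle with a pendant edge has $t=1$ and $\kappa=3m$. Hence $\mu_n\sim\frac32m^3(m-1)\log^2n$ and $\sigma_n^2\sim3m^4(m-1)\log^3n$.
\end{example}

For trees, we prove a multivariate form of \cite[Conjecture 3.8]{BHJL}. This removes the variance hypothesis from \cite[Theorem 3.7]{BHJL}.

\begin{theorem}\label{Ttree}
Fix $m\ge1$ and pairwise non-isomorphic trees $H_1,\dots,H_r$, each with at least two edges. There are rational numbers $\rho_i>0$ and a rational positive definite matrix $\Sigma$ such that
\begin{equation}\label{treemom}
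\E W_n(H_i)=\rho_in+O(n^{1/2}),\qquad
\Cov\bigl(W_n(H_i),W_n(H_k)\bigr)=\Sigma_{ik}n+O(n^{1/2}).
\end{equation}
For each of these trees and every $p>0$, there is a constant $C_p$ such that
\begin{equation}\label{treeBE}
|\P(Y_n\le z)-\Phi(z)|\le C_p(1+|z|)^{-p}n^{-1/2},\qquad z\in\mathbb R.
\end{equation}
Both $\dk(\law(Y_n),\cN(0,1))$ and $\dw(\law(Y_n),\cN(0,1))$ are $\Theta(n^{-1/2})$.
\end{theorem}

The proof expresses $\rho_i$ and $\Sigma_{ik}$ as finite sums. The counts in the last two theorems also converge jointly.

\begin{theorem}\label{Tjoint}
Fix $m\ge2$ and pairwise non-isomorphic graphs $H_1,\dots,H_r$, each either unicyclic or a tree with at least two edges. The vector of their standardised counts converges in distribution, with all moments, to a centred normal vector. The limiting covariance for $H_i$ and $H_k$ is
\begin{itemize}
\item $\Sigma_{ik}/\sqrt{\Sigma_{ii}\Sigma_{kk}}$ if both are trees;
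\item $\sqrt{(2t_i+1)(2t_k+1)}/(t_i+t_k+1)$, with $t_i:=t(H_i)$, if both are unicyclic and their cycles have the same length;
\item $0$ otherwise.
\end{itemize}
\end{theorem}

The last theorem treats multicyclic graphs. Part (i) proves \cite[Conjecture 3.14]{BHJL} and identifies its constant. Part (iii) answers the question preceding \cite[Example 3.16]{BHJL}, where the core $K_4$ is treated.

\begin{theorem}\label{Tmulti}
Fix $m\ge2$ and a connected multicyclic graph $H$. Let $t:=t(H)$, $\kappa:=\kappa(H)$ and $W'_\infty:=W_\infty(H')$. Then $W'_\infty$ has finite moments of all orders, and the following hold.
\begin{enumerate}
\item[(i)] $W_n/\log^tn\to\kappa W'_\infty$ almost surely, and in $p$th mean for every $p<\infty$.
\item[(ii)] $\sigma_n^2=\kappa^2\Var(W'_\infty)\log^{2t}n+O(\log^{2t-1}n)$. If $H$ has a potential copy for some $n$, then $\Var(W'_\infty)>0$.
\item[(iii)] If $H'$ has no parallel edges, then $\P(W'_\infty=0)>0$.
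\end{enumerate}
\end{theorem}

\subsection{Discussion of open problems}
Besides the question in Remark~\ref{Rzero}, it would be interesting to have a local limit theorem for tree counts. We keep $m$ and $H$ fixed, so the problem from \cite{BHJL} of letting them grow with $n$ remains open.

\subsection{Article outline}
Section~\ref{Sstein} gives the bound from Stein's method, and Section~\ref{Scoupling} constructs the coupling to which we apply it. Section~\ref{Slemmas} estimates means and cumulants. Cycles, unicyclic graphs, trees and multicyclic graphs are then treated in Sections~\ref{Scycle}--\ref{Smulti}, in that order.

\section{Preliminary: Stein's method}\label{Sstein}

Let $\xi=(\xi_s)$ be a finite family of independent random variables, each taking finitely many values, and let $\xi'$ be an independent copy. For $Y=Y(\xi)$, let $Y^s$ be the result of replacing $\xi_s$ by $\xi'_s$, and put $\Delta_s:=Y-Y^s$. A function of $(\xi,\xi'_s)$ is \emph{symmetric} if it is unchanged when $\xi_s$ and $\xi'_s$ are interchanged, and \emph{antisymmetric} if it changes sign.

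The following is a non-uniform version of \cite[Theorem 4.1]{Zhang}. The argument is that of \cite{SZ19,Zhang}, keeping track of the dependence on $z$; see \cite{LLWC} for an earlier non-uniform bound obtained from it.

\begin{theorem}\label{Tstein}
Suppose that $\E Y=0$ and $\E Y^2=1$. For each $s$, let $D_s$ be antisymmetric and $D_s^*$ symmetric, with $|D_s|\le D_s^*$, and suppose that $\sum_s\E[D_s\mid\xi]=Y$. Define
\[
T:=\frac12\sum_s\E[D_s\Delta_s\mid\xi],\qquad T^*:=\sum_s\E[D_s^*\Delta_s\mid\xi],
\]
and $\eta(z):=e^{-3z^2/8}+\P(|Y|\ge|z|/2)^{1/2}$. Then, for every real $z$,
\[
|\P(Y\le z)-\Phi(z)|\le2\eta(z)\bigl(\sqrt{\Var T}+\sqrt{\Var T^*}\bigr).
\]
\end{theorem}

\begin{proof}
Antisymmetry gives, for every function $f$,
\begin{equation}\label{ibp}
\E[Yf(Y)]=\frac12\sum_s\E\bigl[D_s(f(Y)-f(Y^s))\bigr].
\end{equation}
Taking $f(w)=w$ shows that $\E T=1$. Also $\E T^*=0$, since $D_s^*\Delta_s$ is antisymmetric.

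Now let $f(w):=\sqrt{2\pi}e^{w^2/2}\Phi(w\wedge z)(1-\Phi(w\vee z))$ be the solution of the Stein equation $f'=g_1-g_2$, where $g_1(w):=wf(w)$ and $g_2(w):=\Phi(z)-\one\{w\le z\}$. Both $g_i$ are nondecreasing and bounded by $1$ in absolute value; for $g_1$, see \cite[Lemma 2.3]{CGS}. If $|w|<|z|/2$, the usual bounds on the normal tail give
\[
|g_1(w)|\le\sqrt{2\pi}\,|z|e^{z^2/8}(1-\Phi(|z|))\le e^{-3z^2/8},\qquad
|g_2(w)|=1-\Phi(|z|)\le e^{-z^2/2}.
\]
Thus $\|g_i(Y)\|_2\le\eta(z)$ for $i=1,2$.

Put $R_{i,s}:=\int_{Y^s}^Y(g_i(Y)-g_i(w))\,dw$. Then $f(Y)-f(Y^s)=\Delta_sf'(Y)-R_{1,s}+R_{2,s}$, so \eqref{ibp} yields
\[
\P(Y\le z)-\Phi(z)=\E[(1-T)f'(Y)]+\frac12\sum_s\E[D_s(R_{1,s}-R_{2,s})].
\]
By monotonicity, $0\le R_{i,s}\le\Delta_s(g_i(Y)-g_i(Y^s))$. Therefore
\[
\frac12\sum_s\E|D_sR_{i,s}|\le\frac12\sum_s\E\bigl[D_s^*\Delta_s(g_i(Y)-g_i(Y^s))\bigr]=\E[T^*g_i(Y)].
\]
The result follows by the Cauchy--Schwarz inequality.
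\end{proof}

\section{Construction of the couplings}\label{Scoupling}

For connected graphs $H_1,\dots,H_r$, define
\[
M_n(H_1,\dots,H_r):=\sum\pi_{\alpha_1\cup\dots\cup\alpha_r},
\]
where the sum is over all copies $\alpha_i$ of $H_i$ in $K^m_n$ whose union is connected.

A \emph{monomial} is a product of factors $I_e$ and $\pi_e$, with repetitions allowed. It \emph{covers} $\alpha$ if each edge of $\alpha$ occurs in some factor. Distinct edges are either independent or mutually exclusive, according to their slots. Hence
\begin{equation}\label{cover}
0\le\E B\le\pi_\alpha\qquad\text{for every monomial $B$ covering $\alpha$.}
\end{equation}

\begin{lemma}\label{LBE}
Let $H$ be connected with $\sigma_n>0$, and define $\eta$ as in Theorem~\ref{Tstein} with $Y=Y_n$. Then
\[
|\P(Y_n\le z)-\Phi(z)|\le C\eta(z)\,\sigma_n^{-2}M_n(H,H,H,H)^{1/2}.
\]
\end{lemma}

\begin{proof}
We resample one slot at a time and choose $D_s$ by telescoping, as in \cite{Chatterjee,SZ25}. Order the edges of each potential copy $\alpha$ of $H$, and for $e\in\alpha$ put
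\[
U_{\alpha,e}:=\prod_{g\in\alpha:\,g<e}I_g\prod_{g\in\alpha:\,g>e}\pi_g,\qquad
V_{\alpha,e}:=\prod_{g\in\alpha:\,g\ne e}I_g .
\]
Neither depends on $\xi_{s(e)}$, and $\one_\alpha-\pi_\alpha=\sum_{e\in\alpha}(I_e-\pi_e)U_{\alpha,e}$. Let $I'_e$ be defined as $I_e$, but using $\xi'$. Summing over the pairs $(\alpha,e)$ with $e\in\alpha$ and $s(e)=s$, set
\[
\sigma_nD_s:=\sum(I_e-I'_e)U_{\alpha,e},\qquad
\sigma_nD^*_s:=\sum(I_e+I'_e)U_{\alpha,e}.
\]
The hypotheses of Theorem~\ref{Tstein} hold, and $\sigma_n\Delta_s=\sum(I_e-I'_e)V_{\alpha,e}$.

Consequently, $2\sigma_n^2T$ and $\sigma_n^2T^*$ are sums, over $\iota=(\alpha,e,\beta,f)$ with $e\in\alpha$, $f\in\beta$ and $s(e)=s(f)$, of
\[
A_\iota:=\bigl(I_eI_f-I_e\pi_f\mp\pi_eI_f\pm\pi_e\one\{e=f\}\bigr)U_{\alpha,e}V_{\beta,f},
\]
with the upper and lower signs respectively. Here $\alpha\cup\beta$ is connected, and $A_\iota$ is a signed sum of at most four monomials covering $\alpha\cup\beta$. If $\tilde\iota=(\tilde\alpha,\tilde e,\tilde\beta,\tilde f)$ is another index, then \eqref{cover} gives
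\[
|\Cov(A_\iota,A_{\tilde\iota})|\le16\,\pi_{\alpha\cup\beta\cup\tilde\alpha\cup\tilde\beta}.
\]
The covariance is zero when $\alpha\cup\beta$ and $\tilde\alpha\cup\tilde\beta$ have no common vertex, since the two variables then depend on different slots. Each quadruple of copies arises from boundedly many pairs $(\iota,\tilde\iota)$. Hence $\sigma_n^4(\Var T+\Var T^*)\le CM_n(H,H,H,H)$, and Theorem~\ref{Tstein} applies.
\end{proof}

\section{Some lemmas on means and cumulants}\label{Slemmas}

For connected graphs, the orders of magnitude of the means below were found in \cite{BHJL}, where second moments are also estimated through unions of copies. We need leading constants and error terms, and therefore give complete proofs.

\subsection{Sums over ordered vertex sets}
Let $F$ be a graph with $h$ vertices and $e(F)$ edges. For $U\subseteq V(F)$, let $\delta(U)$ be the number of edges with at least one endpoint in $U$, minus $|U|$. Given an ordering $v_1\prec\dots\prec v_h$ of the vertices, let $b_i$ be the number of edges joining $v_i$ to earlier vertices (its \emph{mark} in \cite{BHJL}). Put
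\[
\delta_q:=\delta(\{v_q,\dots,v_h\})=\sum_{i=q}^h(b_i-1),\qquad
S_n(\prec):=\sum_{1\le k_1<\dots<k_h\le n}\ \prod_{i=2}^h(k_i-1)^{-b_i},
\]
and $w_n(F):=\sum_\prec S_n(\prec)$. Choosing first the vertices and then the edge labels, we get
\begin{equation}\label{meanformula}
\E X_n(F)=\sum_\prec S_n(\prec)\prod_{i=1}^h(m)_{b_i}.
\end{equation}
Similarly, the sum of $\pi_\alpha$ over the images $\alpha$ of all embeddings of $F$ into $K^m_n$ is at most $m^{e(F)}w_n(F)$.

An ordering of a unicyclic or multicyclic graph is \emph{outward} if the core vertices come first and every outer vertex comes after its parent.

\begin{lemma}\label{Lsum}
Fix a graph $F$ and an ordering $\prec$.
\begin{enumerate}
\item[(i)] If $F$ is a tree, then $S_n(\prec)=n\prod_{q=2}^h(1+\delta_q)^{-1}+O(n^{1/2})$.
\item[(ii)] If $F$ is a cycle, then $S_n(\prec)-S_{n-1}(\prec)=n^{-1}\prod_{q=2}^h\delta_q^{-1}+O(n^{-3/2})$.
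\item[(iii)] Let $d:=t(F)+1$ if $F$ is unicyclic, and $d:=t(F)$ if $F$ is multicyclic. Then $S_n(\prec)=O(L^d)$, and $S_n(\prec)=O(L^{d-1})$ unless $\prec$ is outward.
\item[(iv)] If $F$ is multicyclic and $t(F)=0$, then every $\delta_q\ge1$, and $S_\infty(\prec)-S_n(\prec)=O(n^{-1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first determine the signs of the $\delta_q$. If $F$ is a tree and $U\ne V(F)$, root $F$ outside $U$. The edges from the vertices of $U$ to their parents are distinct, so $\delta(U)\ge0$. Thus $\delta_1=-1$ and $\delta_q\ge0$ for $q\ge2$.

If $F$ is unicyclic or multicyclic, let $\partial U$ be the number of core edges with exactly one endpoint in $U$. Counting core edges and parent edges separately gives
\[
\delta(U)=\frac12\sum_{v\in U\cap V(F')}(\deg_{F'}v-2)+\frac12\,\partial U
+\#\{v\notin U:\ v\text{ is outer with parent in }U\}.
\]
All terms are nonnegative. So $\delta(U)=0$ exactly when $U$ is a set of outer vertices closed under taking children, or $F$ is unicyclic and $U=V(F)$. It follows that all $\delta_q\ge0$, and that at most $d$ of them vanish, with equality precisely for outward orderings.

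For (i) and (ii), let $R_q(k)$ be the sum defining $S_k(\prec)$ with $h$ replaced by $q$. Put $a_q:=\sum_{i\le q}(1-b_i)=\delta_{q+1}-\delta_1$, where $\delta_{h+1}:=0$. Then $R_1(k)=k$ and
\begin{equation}\label{rec}
R_q(k)-R_q(k-1)=(k-1)^{-b_q}R_{q-1}(k-1).
\end{equation}
By induction, $R_q(k)=k^{a_q}/(a_1\cdots a_q)+O(k^{a_q-1/2})$ as long as $a_1,\dots,a_q\ge1$. For a tree this holds up to $q=h$, and $a_h=1$, which proves (i). For a cycle it holds up to $q=h-1$, and $a_h=0$, so \eqref{rec} gives (ii).

For (iii) and (iv), group the terms according to $x_i:=\lfloor\log_2k_i\rfloor$, and put $y_q:=x_q-x_{q-1}\ge0$ with $x_0:=0$. Each group contributes at most
\[
C\prod_{i=1}^h2^{(1-b_i)x_i}=C\prod_{q=1}^h2^{-\delta_qy_q}.
\]
Summing over $0\le y_q\le\log_2n$ gives a factor $O(L)$ if $\delta_q=0$ and $O(1)$ otherwise. This proves (iii). In (iv), the groups with $x_h=x$ contribute $O((x+1)^h2^{-x})$ in total, and we sum over $x\ge\log_2n-1$.
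\end{proof}

\subsection{Means}

\begin{lemma}\label{Llambda}
The expected number of $\ell$-cycles with largest vertex $n$ is $\lambda_\ell/n+O(n^{-3/2})$.
\end{lemma}

\begin{proof}
By \eqref{meanformula} and Lemma~\ref{Lsum}(ii), it suffices to show that, for an $\ell$-cycle,
\begin{equation}\label{lamsum}
\sum_\prec\prod_{i=1}^\ell(m)_{b_i}\prod_{q=2}^\ell\delta_q^{-1}=2\ell\lambda_\ell .
\end{equation}
An ordering orients each edge towards its earlier endpoint. Fix an orientation with $u$ clockwise edges, $1\le u<\ell$, and $k$ vertices of out-degree $2$. Every ordering that induces it has $\prod_i(m)_{b_i}=(m(m-1))^km^{\ell-2k}$.

Integrate $\exp(-\frac12\sum_{\text{edges }vv'}|x_v-x_{v'}|)$ over the real vectors $(x_v)$ that decrease along each oriented edge and have one specified coordinate equal to $0$. We evaluate this in two ways. First split the domain by the order of the coordinates, and use their successive gaps $y_2,\dots,y_\ell$ as variables. Exactly $2\delta_q$ edges cross the gap $y_q$, so the integral is the sum of $\prod_{q\ge2}\delta_q^{-1}$ over the orderings inducing our orientation. Next use the decrements along the edges as variables. The clockwise and anticlockwise decrements have a common sum $x$, so the integral is also
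\[
\int_0^\infty\frac{x^{u-1}}{(u-1)!}\,\frac{x^{\ell-u-1}}{(\ell-u-1)!}\,e^{-x}\,dx=\binom{\ell-2}{u-1}.
\]
Both changes of variables are unimodular.

There are $\frac\ell k\binom{u-1}{k-1}\binom{\ell-u-1}{k-1}$ orientations with given $u$ and $k$, since each consists of $k$ runs in either direction. Finally,
\[
\sum_u\binom{\ell-2}{u-1}\binom{u-1}{k-1}\binom{\ell-u-1}{k-1}=\frac{(\ell-2)!\,2^{\ell-2k}}{(k-1)!^2\,(\ell-2k)!}.
\]
Summing over $k$ and comparing with \eqref{lambda} gives \eqref{lamsum}.
\end{proof}

\begin{lemma}\label{Lmean}
Let $t:=t(F)$. If $F$ is unicyclic with a cycle of length $\ell$, then
\begin{equation}\label{meanuni}
\E X_n(F)=2\ell\lambda_\ell\gamma(F)\frac{L^{t+1}}{t+1}+O(L^t).
\end{equation}
If $F$ is multicyclic, then $\E X_\infty(F')<\infty$ and
\begin{equation}\label{meanmulti}
\E X_n(F)=\gamma(F)L^t\,\E X_\infty(F')+O(L^{t-1}).
\end{equation}
\end{lemma}

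\begin{proof}
By Lemma~\ref{Lsum}(iii), only outward orderings need be kept in \eqref{meanformula}. In these, all outer vertices have mark $1$. The outer vertices can be ordered in $t!/\prod_vh_v$ ways, by the hook length formula for forests \cite[Section 5.1.4, Exercise 20]{Knuth}. Moreover, uniformly in $1\le k\le n$,
\[
t!\sum_{k<k_1<\dots<k_t\le n}\ \prod_{i=1}^t\frac1{k_i-1}=\log^t(n/k)+O(L^{t-1}),
\]
as one sees by expanding $(\sum_{k\le j<n}1/j)^t$. With $c_k:=\E X_k(F')-\E X_{k-1}(F')$, the outward orderings thus contribute
\[
\gamma(F)\sum_{k\le n}c_k\bigl(\log^t(n/k)+O(L^{t-1})\bigr).
\]
In the unicyclic case, $c_k=2\ell\lambda_\ell/k+O(k^{-3/2})$ by Lemma~\ref{Llambda}, and comparison with an integral gives \eqref{meanuni}. In the multicyclic case, $\sum_{k>n}c_k=O(n^{-1/2})$ by Lemma~\ref{Lsum}(iv). In particular $\sum_kc_k\log k<\infty$, and \eqref{meanmulti} follows from $|L^t-\log^t(n/k)|\le tL^{t-1}\log k$.
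\end{proof}

\subsection{Cumulants}
A tuple of embeddings of $H_1,\dots,H_r$ into $K^m_n$ determines which of their vertices and edges have the same image. We call this pattern of identifications a \emph{gluing}, and denote the resulting graph by $F$. There are finitely many gluings, and the tuples with a given gluing correspond bijectively to the embeddings of $F$. In particular,
\begin{equation}\label{glue}
\prod_{i=1}^rX_n(H_i)=\sum_{\text{gluings}}X_n(F),\qquad n\le\infty.
\end{equation}
Suppose that each $H_i$ is connected and contains a cycle. The core of $F$ contains the images of all the cores $H_i'$, so $t(F)\le\sum_it(H_i)$. Equality holds exactly when no outer vertex is identified with another vertex, and we then call the gluing \emph{central}. Central gluings correspond bijectively to gluings of $H_1',\dots,H_r'$. For a central gluing, $F'$ is the graph obtained by gluing the cores, and $\gamma(F)=\prod_i\gamma(H_i)$.

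\begin{lemma}\label{Lcum}
Let $H_1,\dots,H_r$ be connected, and write $M_n:=M_n(H_1,\dots,H_r)$ and $\chi_n:=\cum(W_n(H_1),\dots,W_n(H_r))$.
\begin{enumerate}
\item[(i)] We have $|\chi_n|\le CM_n=O(n)$. If some $H_i$ contains a cycle, then $M_n=O(L^C)$.
\item[(ii)] Suppose that all $H_i$ are unicyclic, and let $t:=\sum_it(H_i)$. Then $M_n=O(L^{t+1})$. If their cycles all have length $\ell$, then
\[
\chi_n=\lambda_\ell\prod_{i=1}^r\kappa(H_i)\cdot\frac{L^{t+1}}{t+1}+O(L^t),
\]
and otherwise $\chi_n=O(L^t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By multilinearity, $\chi_n\prod_i\aut(H_i)$ is the sum, over all tuples of embeddings with images $\alpha_1,\dots,\alpha_r$, of
\begin{equation}\label{cumform}
\cum(\one_{\alpha_1},\dots,\one_{\alpha_r})=\sum_{\mathcal P}(-1)^{|\mathcal P|-1}(|\mathcal P|-1)!\prod_{B\in\mathcal P}\E\prod_{i\in B}\one_{\alpha_i},
\end{equation}
where $\mathcal P$ runs over the partitions of $[r]$. Let $\alpha:=\bigcup_i\alpha_i$. If $\alpha$ is disconnected, the indicators split into two independent families and \eqref{cumform} vanishes. In any case it is $O(\pi_\alpha)$, by \eqref{cover}. Hence $|\chi_n|\le CM_n$. A gluing contributes $O(w_n(F))$ to $M_n$ if $F$ is connected, and nothing otherwise. All the bounds on $M_n$ now follow from Lemma~\ref{Lsum}.

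In (ii), Lemma~\ref{Lsum}(iii) shows that a connected gluing contributes $O(L^t)$ to $\chi_n$ unless it is central and $F$ is unicyclic. In that case all $r$ cycles are identified, so they have a common length $\ell$. There are then $(2\ell)^{r-1}$ such gluings. Fix one, and fix an edge $e$ of the cycle of $F$.

If $|\mathcal P|\ge2$, the product over $B$ in \eqref{cumform} is at most $\pi_e\pi_\alpha$, since every block contains $e$. The sum of $\pi_e\pi_\alpha$ over the embeddings of $F$ is $O(w_n(F^+))$, where $F^+$ is $F$ with $e$ doubled. This is $O(L^t)$, because $F^+$ is multicyclic with $t$ outer vertices. The partition with one block contributes $\E X_n(F)$, which is given by \eqref{meanuni}. The claim follows since $\kappa(H_i)=2\ell\gamma(H_i)/\aut(H_i)$.
\end{proof}

\section{Proof of the Poisson approximation for cycles}\label{Scycle}

The formula for $\mu_{n,i}$ in Theorem~\ref{Tcycle} follows from Lemma~\ref{Llambda}. Next,
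\[
\theta_{ik}(n)=\sum_{\alpha\ne\beta}\E[\one_\alpha\one_\beta]-\sum_{\alpha,\beta}\E\one_\alpha\,\E\one_\beta,
\]
where $\alpha$ is an $\ell(i)$-cycle and $\beta$ an $\ell(k)$-cycle in $K^m_n$, and both sums are restricted to pairs with a common vertex. Both sums increase with $n$. In the first, $\alpha\cup\beta$ is multicyclic with no outer vertices. In the second, the same is true once the common edges are doubled. By Lemma~\ref{Lsum}(iv) both sums are bounded, so $\theta_{ik}(n)$ converges.

\subsection{Proof of \eqref{restart}}
Let $\bN$ be a random vector in $\Z_{\ge0}^r$ with mean $\bp$, and let $\mathbf e_i$ be the unit vectors. Both $\P(|\bN|\ge2)$ and
\[
\sum_i|\P(\bN=\mathbf e_i)-p_i|=\E\bigl[|\bN|\one\{|\bN|\ge2\}\bigr]
\]
are at most $\E[|\bN|(|\bN|-1)]$. For a $\Po(\bq)$ vector this bound equals $|\bq|^2$. The total variation distance is at most the sum of the absolute differences of the masses at nonzero points, so
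\begin{equation}\label{onestep}
\dtv(\law(\bN),\Po(\bq))\le|\bp-\bq|+2\E[|\bN|(|\bN|-1)]+2|\bq|^2.
\end{equation}

Put $\bN_j:=\bW_j-\bW_{j-1}$, $\bp_j:=\E[\bN_j\mid G^m_{j-1}]$ and $\bq_j:=\E\bN_j$. Lemma~\ref{Llambda} gives $|\bq_j|=O(1/j)$. If $\ell(i)=2$, then $p_{j,i}$ is deterministic. If $\ell(i)\ge3$, a new cycle consists of a copy in $G^m_{j-1}$ of the path $P$ with $\ell(i)-2$ edges, together with two edges from $j$ to its ends. Hence
\[
p_{j,i}=\frac{m(m-1)}{(j-1)^2}\,W_{j-1}(P).
\]
Since $\Var W_{j-1}(P)=O(j)$ by Lemma~\ref{Lcum}(i), we obtain $\E|\bp_j-\bq_j|=O(j^{-3/2})$.

The variable $|\bN_j|(|\bN_j|-1)$ counts ordered pairs of distinct cycles with largest vertex $j$. The union of such a pair is multicyclic with no outer vertices. By Lemma~\ref{Lsum}(iv),
\[
\sum_{j>K}\E[|\bN_j|(|\bN_j|-1)]=O(K^{-1/2}).
\]

Now let $\nu_j:=\law(\bW_j)*\Po(\bmu_n-\bmu_j)$. Convolution does not increase $\dtv$, so conditioning on $G^m_{j-1}$ gives
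\[
\dtv(\nu_j,\nu_{j-1})\le\E\,\dtv\bigl(\law(\bN_j\mid G^m_{j-1}),\Po(\bq_j)\bigr).
\]
Apply \eqref{onestep} conditionally and sum over $K<j\le n$. The three estimates above yield \eqref{restart}.

\subsection{Proof of \eqref{tvlimit}}
Take $K:=\lceil L^4\rceil$, so that the error in \eqref{restart} is $O(L^{-2})$. Let $Q$ be the mass function of $\Po(\mathbf u)$, where $\mathbf u:=\bmu_n-\bmu_K$. Note that $u_i\sim\lambda_{\ell(i)}L$. Define operators on $\ell^1(\Z^r)$ by $(\tau_ig)(\mathbf x):=g(\mathbf x-\mathbf e_i)$ and $\nabla_i:=\tau_i-\mathrm{Id}$. Direct calculation gives
\begin{equation}\label{charlier}
\nabla_iQ(\mathbf x)=\frac{x_i-u_i}{u_i}Q(\mathbf x),\qquad
\nabla_i\nabla_kQ(\mathbf x)=\frac{(x_i-u_i)(x_k-u_k)-\one\{i=k\}x_i}{u_iu_k}Q(\mathbf x).
\end{equation}
The first identity shows that $\|\nabla_iQ\|_1\le u_i^{-1/2}$. Writing $Q$ as the convolution of three copies of $\Po(\mathbf u/3)$, and applying this bound to each, we get $\|\nabla_i\nabla_k\nabla_lQ\|_1=O(L^{-3/2})$.

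For any sequence $i_1,\dots,i_N$, expansion according to the first three factors in which $\nabla$ is chosen gives
\[
\tau_{i_1}\cdots\tau_{i_N}=\mathrm{Id}+\sum_a\nabla_{i_a}+\sum_{a<b}\nabla_{i_a}\nabla_{i_b}
+\sum_{a<b<c}\nabla_{i_a}\nabla_{i_b}\nabla_{i_c}\prod_{d>c}\tau_{i_d}.
\]
The shifts preserve the $\ell^1$ norm. So for a random vector $\bN$ in $\Z_{\ge0}^r$,
\[
\law(\bN)*Q=Q+\sum_i\E N_i\,\nabla_iQ+\frac12\sum_{i,k}\E\bigl[N_iN_k-\one\{i=k\}N_i\bigr]\nabla_i\nabla_kQ+R,
\]
with $\|R\|_1\le CL^{-3/2}\E|\bN|^3$.

We apply this to $\bW_K$ and to a $\Po(\bmu_K)$ vector, and subtract. The two vectors have the same mean. In both cases $\E|\bN|^3=O(\log^3K)$, by Lemma~\ref{Lcum}(ii) for $\bW_K$. Together with \eqref{restart}, this gives
\[
\dtv\bigl(\law(\bW_n),\Po(\bmu_n)\bigr)=\frac14\Bigl\|\sum_{i,k}\theta_{ik}(K)\nabla_i\nabla_kQ\Bigr\|_1+O\bigl(L^{-3/2}\log^3L\bigr).
\]
By \eqref{charlier}, $L$ times this norm is the expectation of
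\[
\biggl|\sum_{i,k}\theta_{ik}(K)\frac{L}{\sqrt{u_iu_k}}\Bigl(\frac{\Pi_i-u_i}{\sqrt{u_i}}\cdot\frac{\Pi_k-u_k}{\sqrt{u_k}}-\one\{i=k\}\frac{\Pi_i}{u_i}\Bigr)\biggr|,
\]
where the $\Pi_i$ are independent Poisson variables with means $u_i$. This variable has bounded second moment, so \eqref{tvlimit} follows from the central limit theorem and uniform integrability.

\subsection{Cycles of lengths two and three}
The limit in \eqref{tvlimit} is positive if some $\theta_{ii}\ne0$, because the quadratic polynomial appearing there is then not identically zero.

The number of $2$-cycles is $\sum_j\sum_{a<b}\one\{\xi_{j,a}=\xi_{j,b}\}$. These indicators are pairwise independent with means $1/(j-1)$. Hence $\theta_{ii}=-\binom m2\zeta(2)\ne0$ if $\ell(i)=2$.

Suppose that $\ell(i)=3$. Let $A(u,v)$ be the number of edges between $u$ and $v$ in $G^m_N$, and let $C_N$ be the number of $2$-cycles in $G^m_N$. Vertex $N+1$ creates $\sum_{a<b}A(\xi_{N+1,a},\xi_{N+1,b})$ triangles. Given $G^m_N$, each summand has mean $\beta_N:=2m(N-1)/N^2$ and second moment $\beta_N+4C_N/N^2$. Since $\beta_N$ is deterministic, the increments for different $N$ are uncorrelated. Two summands with no common index are conditionally independent. Two summands with one common index have nonnegative conditional covariance, namely the conditional variance of $\deg(\xi_{N+1,1})/N$.

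Now $\E C_N=\binom m2\sum_{k<N}1/k$, and Euler's identity states that $\sum_{1\le k<N}1/(kN^2)=\zeta(3)$. Therefore
\[
\theta_{ii}\ge\binom m2\sum_{N\ge1}\Bigl(\frac{4\E C_N}{N^2}-\beta_N^2\Bigr)
=2m\binom m2\bigl((m-1)\zeta(3)-2mB\bigr),
\]
where $B:=\zeta(2)-2\zeta(3)+\zeta(4)=0.323\ldots$, and equality holds when $m=2$. As $\zeta(3)=1.202\ldots$, we find $\theta_{ii}<0$ for $m=2$ and $\theta_{ii}>0$ for $m\ge3$. This completes the proof of Theorem~\ref{Tcycle}.\qed

\section{Proof of the normal approximation for unicyclic graphs}\label{Suni}

\begin{proof}[Proof of Theorem~\ref{Tuni}]
By Lemma~\ref{Lcum}(ii), the $r$th cumulant of $W_n$ is
\begin{equation}\label{allcum}
\frac{\kappa^r\lambda_\ell}{rt+1}L^{rt+1}+O(L^{rt}),\qquad r\ge1.
\end{equation}
This gives \eqref{unimom}. It also shows that the $r$th cumulant of $Y_n$ is $O(L^{1-r/2})$ for $r\ge2$. Every moment of $Y_n$ is therefore bounded, and Markov's inequality gives $\eta(z)\le C_p(1+|z|)^{-p}$. Since $M_n(H,H,H,H)=O(L^{4t+1})$ and $\sigma_n^2=\Theta(L^{2t+1})$, Lemma~\ref{LBE} yields \eqref{uniBE}. Taking $p=2$ gives the upper bounds on $\dk$ and $\dw$.

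For the lower bounds, let $E_n(z):=\P(Y_n\le z)-\Phi(z)$. By \eqref{allcum} with $r=3$, we have $\E Y_n^3\ge cL^{-1/2}$. Integration by parts and \eqref{uniBE} with $p=4$ give, for every $R\ge1$,
\[
cL^{-1/2}\le\E Y_n^3=-3\int_{-\infty}^\infty z^2E_n(z)\,dz\le3R^2\int_{-R}^R|E_n(z)|\,dz+\frac{C}{R}L^{-1/2}.
\]
Fix $R$ so large that $C/R\le c/2$. Then $\int_{-R}^R|E_n|\ge cL^{-1/2}/(6R^2)$. This integral is at most $\dw$ and at most $2R\,\dk$.
\end{proof}

\section{Proof of the normal approximations for trees}\label{Stree}

\subsection{The variance lower bound}

\begin{lemma}\label{Lvar}
Let $H_1,\dots,H_r$ be as in Theorem~\ref{Ttree}, and let $(c_1,\dots,c_r)$ be a nonzero real vector. Then $V_n:=\sum_ic_iW_n(H_i)$ satisfies $\liminf_{n\to\infty}\Var(V_n)/n>0$.
\end{lemma}

\begin{proof}
Discard the trees with $c_i=0$. We may assume that $H_1$ has the largest number $d\ge2$ of edges among those remaining.

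Let $\E_s$ be the operator that averages over $\xi_s$. These operators are commuting orthogonal projections. For a set $S$ of slots, put $P_S:=\prod_{s\in S}(\mathrm{Id}-\E_s)\prod_{s\notin S}\E_s$. The $P_S$ are mutually orthogonal projections with sum $\mathrm{Id}$, which gives the Hoeffding decomposition
\begin{equation}\label{hoeff}
\Var V_n=\sum_{S\ne\emptyset}\E(P_SV_n)^2.
\end{equation}

Let $N:=\lfloor n/2\rfloor$, choose a $d$-element set $J\subseteq\{N+1,\dots,n\}$, and take $S:=J\times\{1\}$. We have $P_S\one_\alpha=0$ unless $\alpha$ uses every slot in $S$. Our trees have at most $d$ edges, so only copies whose set of slots is exactly $S$ contribute to $P_SV_n$.

For $y=(y_j)_{j\in J}$ with $y_j\in[j-1]$, put $f(y):=c_i$ if the $d$ edges $jy_j$ form a tree isomorphic to $H_i$, and $f(y):=0$ if there is no such $i$. Then $P_SV_n$ is the value at $(\xi_{j,1})_{j\in J}$ of the function
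\[
g:=\sum_{A\subseteq J}(-1)^{|A|}\E_Af,
\]
where $\E_A$ averages over the coordinates in $A$. A tree with $d$ edges has $d+1$ vertices, so
\begin{equation}\label{onevalue}
f(y)\ne0\quad\Longrightarrow\quad\text{the set }\{y_j:j\in J\}\setminus J\text{ has exactly one element.}
\end{equation}

Root $H_1$ at a vertex of degree at least $2$. Label its other vertices bijectively by $J$, increasingly along paths from the root, and give the root any label $v\in[N]$. Let $x_j$ be the label of the parent of $j$. Then $f(x)=c_1$, and at least two coordinates of $x$ equal $v$. We claim that
\begin{equation}\label{small}
\E_Af(x)=O(1/n)\qquad\text{for every nonempty }A\subseteq J,
\end{equation}
uniformly in $J$ and $v$.

The average in \eqref{small} is over at least $N^{|A|}$ vectors $y$, all agreeing with $x$ outside $A$. If $|A|=1$, some coordinate outside $A$ equals $v$. By \eqref{onevalue}, $f(y)\ne0$ then forces the free coordinate to lie in $J\cup\{v\}$, so at most $d+1$ terms are nonzero. If $|A|\ge2$, then \eqref{onevalue} shows that at most $n(d+1)^d$ terms are nonzero, while $N^{|A|}\ge N^2$. This proves \eqref{small}.

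It follows that $|g(x)|\ge|c_1|/2$ for large $n$. The $N$ choices of $v$ give distinct vectors $x$, each of probability at least $n^{-d}$. Summing over $J$ in \eqref{hoeff}, we obtain
\[
\Var V_n\ge\binom{n-N}{d}Nn^{-d}\,\frac{c_1^2}4\sim\frac{c_1^2}{2^{d+3}d!}\,n.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{Ttree}}
By \eqref{meanformula} and Lemma~\ref{Lsum}(i), the first formula in \eqref{treemom} holds with
\[
\rho_i=\frac1{\aut(H_i)}\sum_\prec\prod_{q=2}^h\frac{(m)_{b_q}}{1+\delta_q},
\]
where the sum is over the orderings of the $h$ vertices of $H_i$. This is positive, because an ordering that increases away from a root has $b_q=1$ for all $q\ge2$.

The covariance of $X_n(H_i)$ and $X_n(H_k)$ is the sum of $\E[\one_\alpha\one_\beta]-\E\one_\alpha\E\one_\beta$ over pairs of embeddings whose images $\alpha$ and $\beta$ have a common vertex. Divide these pairs into finitely many classes, according to the gluing $F$, the induced ordering of $V(F)$ and the edge labels. Within a class, the sum of $\E[\one_\alpha\one_\beta]$ is either $0$ or $S_n(\prec)$ for $F$. The sum of $\E\one_\alpha\E\one_\beta$ is either $0$ or $S_n(\prec)$ for $F$ with the common edges doubled. Both graphs are connected. By Lemma~\ref{Lsum}, each sum is a rational multiple of $n$, possibly zero, plus $O(n^{1/2})$. This proves \eqref{treemom}, and $\Sigma$ is positive definite by Lemma~\ref{Lvar}.

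Now let $H$ be one of the trees. We have shown that $\sigma_n^2=\Theta(n)$. By Lemma~\ref{Lcum}(i), the $r$th cumulant of $Y_n$ is $O(n^{1-r/2})$ for $r\ge2$, so all moments of $Y_n$ are bounded. Also $M_n(H,H,H,H)=O(n)$. Lemma~\ref{LBE} gives \eqref{treeBE}, and hence the upper bounds on $\dk$ and $\dw$.

The variable $Y_n$ takes its values in a translate of $\sigma_n^{-1}\Z$. At least $\sigma_n$ intervals between consecutive lattice points lie in $[-1,1]$. On each of them, $\P(Y_n\le z)$ is constant while $\Phi'(z)\ge c$. Consequently
\[
\int_{-1}^1|\P(Y_n\le z)-\Phi(z)|\,dz\ge\sigma_n\cdot\frac{c}{4\sigma_n^2}=\Theta(n^{-1/2}),
\]
which gives both lower bounds.\qed

\subsection{Proof of Theorem~\ref{Tjoint}}
Consider a joint cumulant of order $k\ge2$ of the standardised counts, and apply Lemma~\ref{Lcum} together with \eqref{unimom} and \eqref{treemom}. The cumulant is $O(n^{1-k/2})$ if it involves only trees, $O(L^{1-k/2})$ if it involves only unicyclic graphs, and $O(L^Cn^{-1/2})$ if it involves both. Thus all cumulants of order at least $3$ tend to zero. For $k=2$, \eqref{treemom} and Lemma~\ref{Lcum}(ii) give the stated limits. The method of moments completes the proof.\qed

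\section{Proof of Theorem~\ref{Tmulti}}\label{Smulti}

Write $X_n:=X_n(H)$, $X'_n:=X_n(H')$ and $\gamma:=\gamma(H)$. Every gluing of copies of $H$ and $H'$ is multicyclic. By \eqref{glue} and Lemma~\ref{Lmean}, all moments of $X'_\infty$ are therefore finite.

\begin{proof}[Proof of (i) and (ii)]
Let $0\le k\le p$ be integers with $p\ge1$, and apply \eqref{glue} to $k$ copies of $H$ and $p-k$ copies of $H'$. By \eqref{meanmulti}, a gluing that is not central contributes $O(L^{kt-1})$ to the expectation. A central one contributes $\gamma^kL^{kt}\E X_\infty(F')+O(L^{kt-1})$, and here $F'$ runs over all gluings of $p$ copies of $H'$. Using \eqref{glue} once more, we obtain
\begin{equation}\label{mixed}
\E\Bigl[\Bigl(\frac{X_n}{\gamma L^t}\Bigr)^k(X'_n)^{p-k}\Bigr]=\E(X'_\infty)^p+O(1/L).
\end{equation}
For even $p$, the binomial theorem now gives
\begin{equation}\label{diff}
\E\Bigl(\frac{X_n}{\gamma L^t}-X_n'\Bigr)^p=O(1/L).
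\end{equation}
Since $X'_n\uparrow X'_\infty$, it follows that $X_n/L^t\to\gamma X'_\infty$ in $p$th mean.

Along $n_j:=\lceil e^{j^2}\rceil$, the bounds in \eqref{diff} are summable, so the convergence is almost sure along this subsequence. It extends to all $n$, because $X_n$ is nondecreasing and $\log n_{j+1}/\log n_j\to1$. Dividing by $\aut(H)$ and recalling \eqref{kappa} proves (i).

The variance formula in (ii) follows from \eqref{mixed} with $k=p=1$ and $k=p=2$. If $H$ has a potential copy, then so does $H'$. Translating its vertices gives arbitrarily many vertex-disjoint potential copies of $H'$, and any finite number of these are simultaneously present with positive probability. Thus $W'_\infty$ is finite but unbounded, and its variance is positive.
\end{proof}

\begin{proof}[Proof of (iii)]
Let $\mathcal E_N$ be the event that $\xi_{j,a}=j-1$ for all $2\le j\le N$ and $a\in[m]$. It has positive probability, and on it $G^m_N$ is a path with $m$-fold edges. We show that $\E[X'_\infty\mid\mathcal E_N]=O(1/N)$.

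Fix an ordering $v_1\prec\dots\prec v_h$ of $H'$ and an index $q\in[h+1]$. Consider the embeddings that induce this ordering and map exactly $v_1,\dots,v_{q-1}$ into $[N]$. Since $H'$ has no parallel edges, there are none unless these vertices induce a forest; in particular we may assume $q\le h$. The number of components of this forest is
\[
q-1-\sum_{i<q}b_i=\delta_q-\delta_1 .
\]
As $G^m_N$ has bounded degrees, the forest has $O(N^{\delta_q-\delta_1})$ embeddings into it.

The remaining edges use slots of vertices larger than $N$, and these are independent of $\mathcal E_N$. So the expected number of extensions of each embedding of the forest is at most
\[
C\sum_{N<k_q<\dots<k_h}\ \prod_{i=q}^h(k_i-1)^{-b_i}\le CN^{-\delta_q}.
\]
For the last bound, sum over $k_h,k_{h-1},\dots,k_q$ in turn. Use $\sum_{u\ge k}u^{-1-\delta}\le2k^{-\delta}$ for $\delta\ge1$, and recall that all $\delta_i\ge1$ by Lemma~\ref{Lsum}(iv).

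Summing over the orderings and over $q$ gives $\E[X'_\infty\mid\mathcal E_N]=O(N^{-\delta_1})=O(1/N)$. For a sufficiently large $N$, Markov's inequality then yields $\P(W'_\infty=0)\ge\frac12\P(\mathcal E_N)>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHJL} J. Bj\"orklund, C. Holmgren, S. Janson and T. Y. Y. Lo. Approximation of subgraph counts in the uniform attachment model. \emph{Combin. Probab. Comput.} 34 (2025), 90--114. arXiv:2311.04184.

\bibitem{Chatterjee} S. Chatterjee. A new method of normal approximation. \emph{Ann. Probab.} 36 (2008), 1584--1610.

\bibitem{CGS} L. H. Y. Chen, L. Goldstein and Q.-M. Shao. \emph{Normal Approximation by Stein's Method}. Springer, 2011.

\bibitem{DP} P. Deheuvels and D. Pfeifer. A semigroup approach to Poisson approximation. \emph{Ann. Probab.} 14 (1986), 663--676.

\bibitem{DL} L. Devroye and J. Lu. The strong convergence of maximal degrees in uniform random recursive trees and dags. \emph{Random Structures Algorithms} 7 (1995), 1--14.

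\bibitem{DT} P. S. Dey and G. Terlov. Limiting distributions of triangle counts in linear preferential attachment models. arXiv:2605.28776 (2026).

\bibitem{ES} B. Efron and C. Stein. The jackknife estimate of variance. \emph{Ann. Statist.} 9 (1981), 586--596.

\bibitem{GS} A. Garavaglia and C. Stegehuis. Subgraphs in preferential attachment models. \emph{Adv. Appl. Probab.} 51 (2019), 898--926.

\bibitem{Hoeffding} W. Hoeffding. A class of statistics with asymptotically normal distribution. \emph{Ann. Math. Statist.} 19 (1948), 293--325.

\bibitem{HJ} C. Holmgren and S. Janson. Limit laws for functions of fringe trees for binary search trees and random recursive trees. \emph{Electron. J. Probab.} 20 (2015), no. 4.

\bibitem{JN} S. Janson and K. Nowicki. The asymptotic distributions of generalized $U$-statistics with applications to random graphs. \emph{Probab. Theory Related Fields} 90 (1991), 341--375.

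\bibitem{Knuth} D. E. Knuth. \emph{The Art of Computer Programming, Vol. 3: Sorting and Searching}. 2nd ed., Addison-Wesley, 1998.

\bibitem{LLWC} D. Liu, Z. Li, H. Wang and Z. Chen. Non-uniform Berry--Esseen bound by unbounded exchangeable pair approach. arXiv:1909.13477 (2019).

\bibitem{NR} H. S. Na and A. Rapoport. Distribution of nodes of a tree by degree. \emph{Math. Biosci.} 6 (1970), 313--329.

\bibitem{Roos} B. Roos. On the rate of multivariate Poisson convergence. \emph{J. Multivariate Anal.} 69 (1999), 120--134.

\bibitem{Serfling} R. J. Serfling. A general Poisson approximation theorem. \emph{Ann. Probab.} 3 (1975), 726--731.

\bibitem{SZ19} Q.-M. Shao and Z.-S. Zhang. Berry--Esseen bounds of normal and nonnormal approximation for unbounded exchangeable pairs. \emph{Ann. Probab.} 47 (2019), 61--108.

\bibitem{SZ25} Q.-M. Shao and Z.-S. Zhang. Berry--Esseen bounds for functionals of independent random variables. \emph{Stochastic Process. Appl.} (2025).

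\bibitem{Zhang} Z.-S. Zhang. Berry--Esseen bounds for generalized $U$-statistics. \emph{Electron. J. Probab.} 27 (2022). arXiv:2104.03479.

\end{thebibliography}

\end{document}
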